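\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uu}{{\bf u}}
\newcommand{\zz}{{\bf z}}
\newcommand{\hh}{{\bf h}}
\newcommand{\nn}{{\bf n}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\pt}{\partial_\tau}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\title[NSCH equations with moving contact lines in general domains]{Global solutions and critical well-posedness for Navier-Stokes/Cahn-Hilliard equations with moving contact lines in general domains}
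\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Navier-Stokes/Cahn-Hilliard equations; moving contact line; relaxation boundary condition; global existence; weak-strong uniqueness}
\thanks{{\it AMS Subject Classification}: 35A01, 35A02, 35B65, 35Q35, 76D03}

\begin{abstract}
We consider the Qian-Wang-Sheng model of moving contact lines, that is, the Navier-Stokes/Cahn-Hilliard system with generalized Navier and relaxation boundary conditions and without surface diffusion. In an arbitrary smooth bounded domain in 2D or 3D, we construct global weak solutions for all data of finite energy. In 2D, we obtain a local strong solution for data $(\uu_0,\phi_0)\in H^1\times H^{3/2}$, a class which is critical for $\phi_0$, and prove that it is unique among weak solutions. This solution is global for data of any size when the wall relaxation is sufficiently fast, and for any relaxation rate when the energy is close to its minimum. For any relaxation rate, every 2D weak solution is regular outside a bounded set of times of measure zero. The previous result, due to Ding-Li-Lin-Yan, was local in time and restricted to a 2D channel and to smooth data.
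\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\Omega$ be a bounded smooth domain in $\mathbb R^d$, $d=2,3$, or the channel $\mathbb T^{d-1}\times(-1,1)$. Denote its boundary by $\Gamma$ and the outer normal by $\nn$. Two incompressible fluids of equal density in $\Omega$ are described by the Navier-Stokes/Cahn-Hilliard (NSCH) system
\begin{equation}\label{NSCH}
\begin{cases}
\uu_t+\uu\cdot\nabla\uu+\nabla p={\rm div}\,\mathbb S(\uu)+\mu\nabla\phi,\qquad {\rm div}\,\uu=0,&\text{in }\Omega,\\
\phi_t+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi),&\text{in }\Omega.
\end{cases}
\end{equation}
The unknowns are the velocity $\uu$, the pressure $p$, the phase field $\phi$ and the chemical potential $\mu$. Here $\mathbb S(\uu)=\nabla\uu+\nabla\uu^\top$ and $f=F'$, with $F(r)=\frac14(r^2-1)^2$. Following Qian-Wang-Sheng \cite{QWS1,QWS2}, we impose the generalized Navier boundary condition (GNBC) and the relaxation boundary condition:
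\begin{equation}\label{BC}
\begin{cases}
\uu\cdot\nn=0,\qquad\partial_\nn\mu=0,&\text{on }\Gamma,\\
\beta\uu_\bt+(\mathbb S(\uu)\nn)_\bt=\LL\,\nabla_\bt\phi,&\text{on }\Gamma,\\
\phi_t+\uu_\bt\cdot\nabla_\bt\phi=-\kappa\LL,&\text{on }\Gamma,
\end{cases}
\qquad \LL=\partial_\nn\phi+\gamma'(\phi).
\end{equation}
The subscript $\bt$ indicates the tangential part, $\beta>0$ is the slip coefficient, and $\kappa>0$ is the relaxation rate. The wall energy $\gamma$ is any smooth function which is bounded together with all its derivatives, and we add a constant so that $\gamma\ge0$. This covers the usual choice, a multiple of $\cos\theta_s\sin(\pi\phi/2)$, for every static contact angle $\theta_s$. The initial condition is
\begin{equation}\label{IC}
(\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}
Smooth solutions conserve the mean $\langle\phi\rangle$ of $\phi$ over $\Omega$ and satisfy $\ddt\EE+\DD=0$, where
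\begin{align*}
\EE&=\int_\Omega\Big(\frac12|\uu|^2+\frac12|\nabla\phi|^2+F(\phi)\Big)+\int_\Gamma\gamma(\phi),\\
\DD&=a(\uu,\uu)+\int_\Omega|\nabla\mu|^2+\kappa\int_\Gamma\LL^2,\qquad
a(\uu,\zz)=\frac12\int_\Omega\mathbb S(\uu):\mathbb S(\zz)+\beta\int_\Gamma\uu\cdot\zz.
\end{align*}
Our aim is to solve \eqref{NSCH}-\eqref{IC} in general domains, for rough data, and globally in time.

\subsection{Literature review}
With no-slip and Neumann boundary conditions, system \eqref{NSCH} is globally well-posed in 2D; see \cite{A,B,GMT}. The no-slip condition, however, leads to a singular stress at a moving contact line \cite{DD}, and this is the reason for \eqref{BC}.

Most of the analysis of such boundary conditions adds a surface diffusion $-\delta\Delta_\bt\phi$ to $\LL$. The energy then bounds $\nabla_\bt\phi$ in $L^2(\Gamma)$ at all times. For $\delta>0$, global weak solutions were constructed by Gal-Grasselli-Miranville \cite{GGM} and, for unmatched densities, by Gal-Grasselli-Wu \cite{GGW}. Stange \cite{S1,S2} obtained global strong solutions in 2D and global weak solutions for a bulk-surface model, which also contains surface diffusion. For the Allen-Cahn analogue of \eqref{NSCH}, Li-Yan-Yin \cite{LYY} found global strong solutions in a 2D channel, with bounds that depend on $\delta$.

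Much less is known for $\delta=0$. Chen-Wang-Xu \cite{CWX} treated the Cahn-Hilliard equation without flow. The paper \cite{LYY} gives local solutions of the Allen-Cahn analogue in a 3D channel, and global ones near a pure phase. A convergent numerical scheme for the variant with no slip is analyzed in \cite{GWXZ}. The work closest to ours is that of Ding-Li-Lin-Yan \cite{DLLY}. They proved that \eqref{NSCH}-\eqref{IC} has a unique local strong solution in $\mathbb T\times(-1,1)$ for compatible data with $\uu_0\in H^2$, $\phi_0,\mu_0\in H^3$ and $\partial_x^2\phi_0\in H^2$. Their approximation uses the flatness of the walls. We are not aware of an earlier result for \eqref{NSCH}-\eqref{IC} on weak solutions, on curved walls, or on global strong solutions.

\subsection{Main results}
We write $H^r=H^r(\Omega)$, and we denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $L^2(\Omega)$. The norm of $H^r(\Gamma)$ is $|\cdot|_r$. We abbreviate $L^q(I;X)$ to $L^qX$ when the time interval $I$ is clear. Let
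\[
H=\{\uu\in L^2:\ {\rm div}\,\uu=0,\ \uu\cdot\nn|_\Gamma=0\},\qquad V=H\cap H^1 .
\]
Throughout, $\psi=\phi|_\Gamma$, and $\partial_\nn\phi$ is defined by Green's formula.

\begin{definition}\label{Def}
A weak solution of \eqref{NSCH}-\eqref{IC} is a weakly continuous map $(\uu,\phi):[0,\infty)\to H\times H^1$ which satisfies \eqref{IC} and has the following properties. On bounded time intervals, $\uu\in L^2V$, $\mu\in L^2H^1$, $\LL\in L^2L^2(\Gamma)$ and $\psi\in L^2H^1(\Gamma)$. For all smooth $\zz\in V$ and all $\eta\in H^1$, in the sense of distributions,
\begin{gather}
\ddt(\uu,\zz)+a(\uu,\zz)+(\uu\cdot\nabla\uu,\zz)=(\mu\nabla\phi,\zz)+\int_\Gamma\LL\,\zz\cdot\nabla_\bt\psi,\label{W1}\\
\ddt(\phi,\eta)-(\phi\uu,\nabla\eta)+(\nabla\mu,\nabla\eta)=0,\qquad
\psi_t+\uu\cdot\nabla_\bt\psi=-\kappa\LL\ \text{ on }\Gamma.\label{W2}
\end{gather}
Finally, for $s=0$ and for almost every $s>0$,
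\begin{equation}\label{EI}
\EE(t)+\int_s^t\DD\le\EE(s)\qquad\text{for all }t\ge s.
\end{equation}
When $d=2$, a weak solution is called strong on $[0,T]$ if
\begin{equation}\label{strong}
\uu\in L^4(0,T;H^{5/4}),\qquad\psi\in L^\infty(0,T;H^1(\Gamma))\cap L^2(0,T;H^{3/2}(\Gamma)).
\end{equation}
It is called regular on a time interval if, on that interval,
\begin{equation}\label{reg}
\begin{gathered}
\uu\in L^\infty H^2\cap L^2H^3,\quad \uu_t\in L^\infty L^2\cap L^2H^1,\quad \phi\in L^\infty H^3,\quad\Delta\phi\in L^2H^2,\\
\phi_t\in L^\infty H^1\cap L^2H^2,\quad\mu\in L^\infty H^3\cap L^2H^4,\quad\mu_t\in L^2H^1 .
\end{gathered}
\end{equation}
\end{definition}

The class \eqref{reg} is that of \cite[Theorem 1.1]{DLLY}. In it, \eqref{NSCH} and \eqref{BC} hold almost everywhere. Our results are as follows.

\begin{theorem}\label{T-weak}
Let $d=2$ or $3$. For every $(\uu_0,\phi_0)\in H\times H^1$, problem \eqref{NSCH}-\eqref{IC} has a global weak solution.
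\end{theorem}

\begin{theorem}\label{T-loc}
Let $d=2$ and $(\uu_0,\phi_0)\in V\times H^{3/2}$. There is $T^*\in(0,\infty]$ with the following properties.

{\rm(i)} All weak solutions coincide on $[0,T^*)$, and they are strong on $[0,T]$ for every $T<T^*$.

{\rm(ii)} The solution is regular on $[s,T]$ whenever $0<s<T<T^*$. One can take $s=0$ if $\uu_0\in H^2$, $\phi_0,\mu_0\in H^3$, the data satisfy \eqref{BC}$_{1,2}$, and $\Delta\mu_0=-\kappa\LL_0$ on $\Gamma$. Here $\mu_0,\LL_0$ are computed from $\phi_0$.

{\rm(iii)} If $T^*<\infty$, then $\int_0^{T^*}\|\uu\|^4_{H^{3/4}(\Gamma)}\,{\rm d}t=\infty$.
\end{theorem}

\begin{theorem}\label{T-glob}
In Theorem \ref{T-loc} one has $T^*=\infty$ in each of the following cases.

{\rm(i) (Large data.)} For an arbitrary $R>0$, we have $\EE(0)+|\langle\phi_0\rangle|+\|\uu_0\|_{H^1}\le R$ and
\[
\kappa\ge\kappa_0\big(1+\|\nabla_\bt\phi_0\|^2_{L^2(\Gamma)}\big),
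\]
where $\kappa_0$ depends only on $\Omega,\beta,\gamma,R$.

{\rm(ii) (Any relaxation rate.)} For an arbitrary $K>0$, we have $\|\uu_0\|_{H^1}+\|\phi_0\|_{H^2}\le K$ and $\EE(0)\le\EE_{\min}+\eta_0$. Here $\EE_{\min}$ is the infimum of $\EE$ over the states with mean $\langle\phi_0\rangle$, and $\eta_0>0$ depends only on $\Omega,\beta,\gamma,\kappa,K$.
\end{theorem}

A time $t>0$ is called regular if the solution is regular in a neighborhood of $t$, and singular otherwise.

\begin{theorem}\label{T-part}
Let $d=2$ and $\kappa>0$. For every weak solution, the set of singular times is bounded, is closed in $(0,\infty)$, and has Lebesgue measure zero.
\end{theorem}

\begin{remark}
Theorem \ref{T-loc} extends \cite[Theorem 1.1]{DLLY} to all smooth domains, and it does not need $\partial_x^2\phi_0\in H^2$. The condition $\Delta\mu_0=-\kappa\LL_0$ in {\rm(ii)} is not listed in that theorem, but its conclusion implies it. Indeed, in the class \eqref{reg} we have $\Delta\mu=-\kappa\LL$ on $\Gamma$, and both sides are weakly continuous in time.
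\end{remark}

\begin{remark}\label{R-scal}
The word ``critical'' refers to the following formal computation, which is not used in the proofs. In a half plane, with $\phi$ harmonic, $\uu$ a stationary Stokes flow and lower order terms dropped, \eqref{BC} becomes
\[
\psi_t+v\,\partial_x\psi+\kappa|\partial_x|\psi=0,\qquad v=\tfrac12|\partial_x|^{-1}\big(\partial_x\psi\,|\partial_x|\psi\big).
\]
This equation is invariant under $\psi\mapsto\lambda^{-1/2}\psi(\lambda x,\lambda t)$. So are the norms $\|\partial_x\psi_0\|_{L^2}$ and $\|v\|_{L^4\dot H^{3/4}}$, which correspond to the hypothesis $\phi_0\in H^{3/2}$ and to Theorem \ref{T-loc}{\rm(iii)}. The energy bounds $\psi$ only in $L^\infty H^{1/2}$, so it is supercritical even in 2D.
\end{remark}

\begin{remark}
The best possible statement in 2D would be that $T^*=\infty$ for all data and all $\kappa>0$. We neither prove nor disprove it. Theorem \ref{T-glob} proves it in two regimes, and Theorem \ref{T-part} limits the way in which it can fail. Strong solutions in 3D are not treated here.
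\end{remark}

Section \ref{sec2} explains the method and collects the tools. Section \ref{sec3} contains the a priori estimates. In Section \ref{sec4} we construct solutions and prove Theorem \ref{T-weak}. Theorem \ref{T-loc} is proved in Section \ref{sec5}, and Theorems \ref{T-glob} and \ref{T-part} in Section \ref{sec6}.

\section{Key ideas of proof and some preliminaries}\label{sec2}

\subsection{Key ideas of proof}
Let $P$ be the harmonic extension from $\Gamma$ to $\Omega$, and let $\Lambda=\partial_\nn P$ be the Dirichlet-to-Neumann operator. We always write
\begin{equation}\label{split}
\phi=P\psi+\zeta,\qquad-\Delta\zeta=\mu-f(\phi),\qquad\zeta|_\Gamma=0 .
\end{equation}
If $d=2$, then $\Gamma$ is a finite union of closed curves. On each of them, let $\bt$ be the unit tangent, $\pt$ the derivative with respect to arclength, and $|\pt|$ the Fourier multiplier $|k|$. Put $v=\uu\cdot\bt$ and $w=\pt\psi$. The relaxation condition then reads
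\begin{equation}\label{bdry}
\psi_t+v\,\pt\psi+\kappa|\pt|\psi=-\kappa G,
\end{equation}
where
\begin{equation}\label{G}
G=\LL-|\pt|\psi=(\Lambda-|\pt|)\psi+\partial_\nn\zeta+\gamma'(\psi).
\end{equation}
The use of $\Lambda$ for dynamic boundary conditions is classical; see for instance \cite{E}.

The first point is that the energy alone bounds $G$ in $L^2H^1(\Gamma)$. Hence \eqref{bdry} is a drift-diffusion equation with a known source, and the construction of strong solutions needs no higher order estimate for the Cahn-Hilliard equation.

The second point is that \eqref{bdry} is linear once $v$ is given, and it propagates regularity when $v\in L^4H^{3/4}(\Gamma)$. Maximal regularity for the Stokes operator returns exactly this norm. We split $\psi_0$ into a small part and a smoother part, and transport both by the true velocity. The estimates then close when $T/\kappa$ is small. This gives local existence and the global results at the same time.

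For weak solutions, the difficulty is that $\LL\nabla_\bt\psi$ is a product of two factors which converge only weakly. We combine it with $\mu\nabla\phi$ into the Korteweg stress $\nabla\phi\otimes\nabla\phi$, which converges strongly.

For uniqueness we use a relative energy, in the manner of Serrin \cite{Se}. The norm and the boundary damping are those of the uniqueness proof in \cite{DLLY}. At critical regularity one boundary term loses a logarithm. We compensate for it by a H\"older rate at $t=0$, an idea familiar from estimates with loss for transport equations \cite[Chapter 3]{BCD}. Theorem \ref{T-part} then follows Leray's argument \cite{L}.

\subsection{Some preliminaries}
We use the Sobolev, trace and interpolation inequalities freely, as well as elliptic regularity for the Laplacian. By Korn's inequality, $a$ is coercive on $V$. The operator $\Lambda$ is a classical elliptic pseudodifferential operator of order one, with principal symbol $|\xi|$ \cite[Chapter 7]{T}. Therefore $|\psi|_1\le C(|\Lambda\psi|_0+|\psi|_0)$, and for $d=2$ the operator $\Lambda-|\pt|$ is bounded on every $H^r(\Gamma)$.

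If $\phi\in H^1$, $\Delta\phi\in L^2$ and $\partial_\nn\phi\in L^2(\Gamma)$, we set
\[
b(\phi,\tilde\phi;\zz)=-\int_\Omega\Delta\phi\,\zz\cdot\nabla\tilde\phi+\int_\Gamma\partial_\nn\phi\,\zz\cdot\nabla_\bt\tilde\phi .
\]

\begin{lemma}\label{L-K}
For such $\phi$ and for smooth $\zz\in V$,
\begin{gather}
\|\phi\|_{H^{3/2}}+|\psi|_1\le C\big(\|\Delta\phi\|+|\partial_\nn\phi|_0+\|\phi\|_{H^1}\big),\label{ell}\\
b(\phi,\phi;\zz)=\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\zz.\label{K}
\end{gather}
\end{lemma}

\begin{proof}[\bf Proof]
In \eqref{split} we have $\|\zeta\|_{H^2}\le C\|\Delta\phi\|$ and $\Lambda\psi=\partial_\nn\phi-\partial_\nn\zeta$. Since $P$ maps $H^1(\Gamma)$ to $H^{3/2}$, this gives \eqref{ell}. If $\phi\in H^2$, Green's formula yields
\[
b(\phi,\phi;\zz)=(\nabla\phi,\nabla(\zz\cdot\nabla\phi)).
\]
This is \eqref{K}, because $\int_\Omega\zz\cdot\nabla|\nabla\phi|^2=0$. In general, apply the identity to $P\psi_n+\zeta$, where $\psi_n$ is smooth and $\psi_n\to\psi$ in $H^1(\Gamma)$.
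\end{proof}

Since $\int_\Omega\zz\cdot\nabla F(\phi)=0$, the right side of \eqref{W1} therefore equals
\begin{equation}\label{force}
\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\zz+\int_\Gamma\gamma'(\psi)\,\zz\cdot\nabla_\bt\psi .
\end{equation}

In the rest of this section $d=2$. Let $A$ be the self-adjoint operator in $H$ defined by the form $a$. Put $V^r=D(A^{r/2})$ for $r\ge0$, and $V^{-r}=(V^r)'$. Thus $V^1=V$.

\begin{lemma}\label{L-St}
{\rm(i)} If $\uu\in V$ satisfies $a(\uu,\zz)=\langle\hh,\zz\rangle+\int_\Gamma g\,\zz\cdot\bt$ for all $\zz\in V$, then
\[
\|\uu\|_{H^r}\le C\big(\|\hh\|_{V^{r-2}}+|g|_{r-3/2}\big)\quad(1\le r\le2),\qquad
\|\uu\|_{H^3}\le C\big(\|\hh\|_{H^1}+|g|_{3/2}\big).
\]
The eigenfunctions of $A$ are smooth, and $V^r\subset H^r$ for $0\le r\le2$.

{\rm(ii)} The map $\hh\mapsto\int_0^te^{-(t-s)A}\hh(s)\,{\rm d}s$ is bounded from $L^4(0,T;V^r)$ to $L^4(0,T;V^{r+2})$, uniformly in $T$.
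\end{lemma}

\begin{proof}[\bf Proof]
For integer orders, (i) is the regularity theory of the Stokes problem with slip \cite{BdV,CMR}. In 2D it reduces to a Dirichlet problem for the vorticity. The other orders follow by interpolation. Part (ii) is de Simon's theorem \cite{dS} on maximal regularity in Hilbert spaces.
\end{proof}

\begin{lemma}[{see \cite[Chapter 2]{BCD}}]\label{L-prod}
On a closed curve, $|g_1g_2|_r\le C|g_1|_{r_1}|g_2|_{r_2}$ if $r_1+r_2>0$, $r\le\min\{r_1,r_2\}$ and $r<r_1+r_2-\frac12$. Equality is allowed in the last condition when $r_1,r_2<\frac12$.
\end{lemma}

\section{A priori estimates}\label{sec3}

We first describe the approximate solutions; they are constructed in Section \ref{sec4}. For $m\ge2$, define $F_m$ by
\[
F_m''=\min\{F'',m\},\qquad F_m(0)=F(0),\qquad F_m'(0)=0,
\]
and let $f_m=F_m'$. Then $f_m$ is Lipschitz, $0\le F_m\le F$, and $|f_m'(r)|\le C(1+r^2)$ uniformly in $m$. If $d=2$, let $V_m$ be the span of the first $m$ eigenfunctions of $A$. If $d=3$, let $V_m$ be increasing finite-dimensional spaces of smooth fields in $V$, whose union is $C^1$-dense among all such fields. Let $\Pi_m$ be the orthogonal projection of $H$ onto $V_m$.

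An \emph{approximate solution} is defined as in Definition \ref{Def}, with three changes: $F$ is replaced by $F_m$, the fields $\uu(t)$ and $\zz$ belong to $V_m$, and $\uu(0)=\Pi_m\uu_0$.

In this section we fix $R$ and $\kappa_*>0$, and we assume
\begin{equation}\label{R}
\EE(\uu_0,\phi_0)+|\langle\phi_0\rangle|\le R,\qquad\kappa\ge\kappa_* .
\end{equation}
Constants depend on $\Omega,\beta,\gamma,R,\kappa_*$, but not on $m$ or $\kappa$. The main estimate is the following.

\begin{proposition}\label{P-apriori}
Let $d=2$. There is $\varepsilon_0\in(0,1]$, and for each $K$ there is $\theta_0(K)\in(0,1]$, with the following property. Suppose that $\psi_0=\psi_0^\flat+\psi_0^\sharp$ and
\begin{equation}\label{data}
\|\uu_0\|_{H^1}\le K,\qquad|\pt\psi_0^\flat|_0^2\le\varepsilon_0\kappa,\qquad|\pt\psi_0^\sharp|_{1/16}\le K .
\end{equation}
Then the approximate solutions are bounded in the class \eqref{strong}, uniformly in $m$, for $T=\min\{1,\theta_0\kappa\}$.
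\end{proposition}

The proof rests on three lemmas.

\begin{lemma}\label{L-energy}
For a weak or approximate solution, on any time interval of length at most one,
\[
\|\uu\|_{L^\infty L^2\cap L^2H^1}+\|\phi\|_{L^\infty H^1\cap L^2H^{3/2}}+\|\mu\|_{L^2H^1}+\|\LL\|_{L^2L^2(\Gamma)}+\|\psi\|_{L^2H^1(\Gamma)}\le C .
\]
If $d=2$, then $f(\phi)$ (respectively $f_m(\phi)$) and $\Delta\phi$ are bounded in $L^2H^1$. Moreover $\zeta$ is bounded in $L^\infty H^1\cap L^2H^3$, and
\begin{equation}\label{Gb}
\|G\|_{L^{16/3}H^{1/4}(\Gamma)}+\|G\|_{L^4H^{1/2}(\Gamma)}+\|G\|_{L^2H^1(\Gamma)}\le C .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
The energy inequality and the conservation of mass bound $\uu$, $\nabla\mu$, $\LL$ and $\|\phi\|_{H^1}$. Hence $f(\phi)$ is bounded in $L^\infty L^2$. The identity $\int_\Omega\mu=\int_\Omega f(\phi)+\int_\Gamma(\gamma'(\psi)-\LL)$ bounds the mean of $\mu$, and \eqref{ell} gives the rest of the first assertion.

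If $d=2$, then
\[
\|f(\phi)\|_{H^1}\le C(1+\|\phi\|_{L^8}^2)\|\phi\|_{W^{1,4}}\le C\|\phi\|_{H^{3/2}},
\]
and the same holds for $f_m$. This bounds $\Delta\phi$, and hence $\zeta$. By interpolation, $\zeta$ is bounded in $L^qH^{1+4/q}$ for $q\ge2$. Now \eqref{Gb} follows from
\begin{equation}\label{Gr}
|G|_r\le C\big(1+|\psi|_r+\|\zeta\|_{H^{r+3/2}}\big),\qquad0<r\le1,
\end{equation}
which is a consequence of \eqref{G}.
\end{proof}

\begin{lemma}\label{L-bdry}
Let $d=2$, and let $v\in L^4(0,T;H^{3/4}(\Gamma))$, $G\in L^2(0,T;H^{1/2}(\Gamma))$ and $\psi_0\in H^1(\Gamma)$ be arbitrary. Then \eqref{bdry} has exactly one solution $\psi\in L^2H^1(\Gamma)\cap W^{1,1}L^2(\Gamma)$ with $\psi(0)=\psi_0$. Put $w=\pt\psi$, $w_0=\pt\psi_0$ and $\Theta=\exp(C\kappa^{-3}\int_0^T|v|_{3/4}^4)$. For $\sigma\in\{0,\frac1{16}\}$,
\begin{align}
\sup_{[0,T]}|w|_\sigma^2+\kappa\int_0^T|w|^2_{\sigma+1/2}&\le C\Theta\Big(|w_0|_\sigma^2+\kappa\int_0^T|G|^2_{\sigma+1/2}\Big),\label{b1}\\
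\sup_{[0,T]}|w|_0^2&\le C\Theta\Big(|w_0|_0^2+\kappa(T/\kappa)^{1/4}\|G\|^2_{L^4H^{1/2}(\Gamma)}\Big),\label{b2}
\end{align}
whenever the right sides are finite. Furthermore, let $\frac1{16}<\sigma\le\frac32$ and suppose that, on $\Gamma$,
\[
w_0\in H^\sigma,\qquad G\in L^2H^{\sigma+1/2},\qquad v\in L^\infty H^{\min\{\sigma,1\}+1/2}\cap L^2H^{\sigma+1/2}.
\]
Then $w\in L^\infty H^\sigma(\Gamma)\cap L^2H^{\sigma+1/2}(\Gamma)$.
\end{lemma}

\begin{proof}[\bf Proof]
We work on one component of $\Gamma$. There $w$ has mean zero, so we may use homogeneous norms for it.

{\bf Step 1. The transport term.} Let $w$ be a trigonometric polynomial, and let $I=\int\pt(vw)\,|\pt|^{2\sigma}w$. Expand in Fourier series and symmetrize in the two frequencies $k,l$ of $w$. This produces the multiplier $\frac i2(k|k|^{2\sigma}-l|l|^{2\sigma})$. Hence
\begin{equation}\label{tri}
|I|\le C\sum_{|l|\le|k|}|k-l|\,|\hat v(k-l)|\;|k|^{2\sigma}|\hat w(k)|\;|\hat w(l)| .
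\end{equation}
The right side is bounded by the integral of a product of three functions. Their norms in $H^{-1/4}$, $H^{3/8-\sigma}$ and $H^{3/8+\sigma}$ are controlled by $|v|_{3/4}$, $|w|_{\sigma+3/8}$ and $|w|_{\sigma+3/8}$. For $0\le\sigma\le\frac1{16}$, Lemma \ref{L-prod} puts the product of the last two functions in $H^{1/4}$. Therefore
\begin{equation}\label{tri2}
|I|\le C|v|_{3/4}|w|^2_{\sigma+3/8}\le C|v|_{3/4}|w|_\sigma^{1/2}|w|_{\sigma+1/2}^{3/2}.
\end{equation}

Let $\sigma>\frac1{16}$. The terms of \eqref{tri} with $|l|\ge|k|/2$ still obey \eqref{tri2}, by the case $\sigma=0$ applied to $|\pt|^\sigma w$. In the other terms $|k-l|$ is comparable to $|k|$. Since $\sum|\hat w(l)|\le C|w|_{9/16}$, they contribute at most $C|v|_{\sigma+1/2}|w|_{\sigma+1/2}|w|_{9/16}$.

{\bf Step 2. Existence and estimates.} Project \eqref{bdry} onto the frequencies $|k|\le n$, and solve the resulting linear system of ordinary differential equations. Apply $\pt$ and test by $|\pt|^{2\sigma}w$. Step 1 and Young's inequality give
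\begin{equation}\label{bode}
\ddt|w|_\sigma^2+\kappa|w|^2_{\sigma+1/2}\le C\kappa^{-3}|v|^4_{3/4}|w|_\sigma^2+C\kappa|G|^2_{\sigma+1/2}+C\kappa^{-1}|v|^2_{\sigma+1/2}|w|^2_{9/16},
\end{equation}
where the last term is absent if $\sigma\le\frac1{16}$. Gronwall's inequality yields \eqref{b1}. For \eqref{b2}, use $|w|_{1/2}\ge c|w|_0$ in \eqref{bode}, together with
\[
\int_0^te^{-c\kappa(t-s)}|G|_{1/2}^2\,{\rm d}s\le C\min\{T,\kappa^{-1}\}^{1/2}\|G\|^2_{L^4H^{1/2}}\le C(T/\kappa)^{1/4}\|G\|^2_{L^4H^{1/2}} .
\]
If $\frac1{16}<\sigma\le1$, the last term of \eqref{bode} is integrable, because \eqref{b1} bounds $w$ in $L^2H^{9/16}$. If $\sigma>1$, it is integrable because the case $\sigma=1$ bounds $w$ in $L^\infty H^1$. The mean of $\psi$ and the derivative $\psi_t\in L^2L^2$ are controlled by the equation. All bounds are uniform in $n$, and we let $n\to\infty$.

{\bf Step 3. Uniqueness.} The difference $\chi$ of two solutions can be used as a test function. This gives
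\[
\frac12\ddt|\chi|_0^2+\kappa\big||\pt|^{1/2}\chi\big|_0^2=\frac12\langle\pt v,\chi^2\rangle\le C|v|_{3/4}|\chi|_0^{1/2}|\chi|_{1/2}^{3/2}.
\]
Young's and Gronwall's inequalities show that $\chi=0$.
\end{proof}

If a weak or approximate solution has $v\in L^4H^{3/4}(\Gamma)$, then $\psi_t=-vw-\kappa\LL\in L^{4/3}L^2(\Gamma)$. Thus its trace $\psi$ is the solution described in Lemma \ref{L-bdry}.

\begin{lemma}\label{L-vel}
Let $d=2$, $\uu_0\in V$ and $T\le1$. For an approximate solution, and for a weak solution which is strong on $[0,T]$,
\begin{equation}\label{vel}
\|\uu\|_{L^4(0,T;H^{5/4})}\le CT^{1/16}\Big(1+\|\uu_0\|_{H^1}+\sup_{[0,T]}|w|_0\Big)+C\|w\|^2_{L^8(0,T;H^{1/8}(\Gamma))}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Testing \eqref{W1} by eigenfunctions, we obtain
\[
\uu=e^{-tA}\uu_0+\mathcal S(\hh_1+\hh_2+\hh_3),\qquad\mathcal S\hh=\int_0^te^{-(t-s)A}\hh(s)\,{\rm d}s,
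\]
where
\[
\hh_1=\mu\nabla\phi,\qquad\langle\hh_2,\zz\rangle=\int_\Gamma\LL w\,\zz\cdot\bt,\qquad\hh_3=-\uu\cdot\nabla\uu .
\]
For approximate solutions $\Pi_m$ is applied to all terms. It is a contraction on each $V^r$, so it does not affect the estimates. Let $Y_t=L^4(0,t;V^{5/4})\cap L^8(0,t;V^1)$.

{\bf Step 1. Initial data and bulk force.} The function $e^{-tA}\uu_0$ is bounded in $L^\infty V^1\cap L^2V^2\subset L^8V^{5/4}$. Hence its norm in $Y_T$ is at most $CT^{1/8}\|\uu_0\|_{H^1}$. Next,
\[
\|\hh_1\|_{V^{-1/8}}\le C\|\mu\nabla\phi\|_{L^{16/9}}\le C\|\mu\|_{H^1}.
\]
By the energy estimate for $A$, the function $\mathcal S\hh_1$ is bounded in $L^\infty V^{7/8}\cap L^2V^{15/8}\subset L^{16/3}V^{5/4}\cap L^{16}V^1$. Hence $\|\mathcal S\hh_1\|_{Y_T}\le CT^{1/16}$.

{\bf Step 2. Boundary force.} We have
\begin{equation}\label{MR}
\|\mathcal S\hh\|_{Y_t}\le C\|\hh\|_{L^4(0,t;V^{-3/4})}.
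\end{equation}
The first half of this estimate is Lemma \ref{L-St}(ii). The second half follows from $\|e^{-tA}\|_{V^{-3/4}\to V^1}\le Ct^{-7/8}$ and the Hardy-Littlewood-Sobolev inequality.

Fields in $V^{3/4}$ have traces in $L^4(\Gamma)$. Since $\LL=|\pt|\psi+G$ and $H^{1/8}(\Gamma)\subset L^{8/3}(\Gamma)$,
\[
\|\hh_2\|_{V^{-3/4}}\le C\|\LL w\|_{L^{4/3}(\Gamma)}\le C|w|_{1/8}^2+C|G|_{1/4}|w|_0 .
\]
By \eqref{Gb}, $\|G\|_{L^4H^{1/4}}\le CT^{1/16}$. Thus $\|\mathcal S\hh_2\|_{Y_T}$ is bounded by the right side of \eqref{vel}, which we denote by $B$.

{\bf Step 3. Convection.} We have $L^{8/7}\subset V^{-3/4}$. For a strong solution, $\|\hh_3\|_{L^{8/7}}\le C\|\uu\|\,\|\uu\|_{H^{5/4}}$ lies in $L^4(0,T)$, so $\|\uu\|_{Y_T}$ is finite. For an approximate solution this is obvious. Put $\rho(t)=\|\uu(t)\|_{L^{8/3}}$. Then $\|\rho\|_{L^8(0,T)}\le C$ by Lemma \ref{L-energy}, and \eqref{MR} gives
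\[
\|\uu\|_{Y_t}\le CB+C_1\big\|\rho\,\|\uu\|_{V^1}\big\|_{L^4(0,t)} .
\]
Divide $[0,T]$ into a bounded number of intervals $[t_j,t_{j+1}]$, on each of which $C_1\|\rho\|_{L^8}\le\frac12$. H\"older's inequality yields $\|\uu\|_{Y_{t_{j+1}}}\le CB+C\|\uu\|_{Y_{t_j}}$, and \eqref{vel} follows by induction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P-apriori}]
Let $T'\le T$ be maximal with $\kappa^{-3}\int_0^{T'}|v|^4_{3/4}\le1$. All norms below are taken on $[0,T']$. There $\Theta\le C$, and $T'/\kappa\le\theta_0$.

By uniqueness in Lemma \ref{L-bdry}, $\psi=\psi^\flat+\psi^\sharp$, where both terms solve \eqref{bdry} with the same $v$. The function $\psi^\flat$ has data $\psi_0^\flat$ and source $G$, while $\psi^\sharp$ has data $\psi_0^\sharp$ and no source. By \eqref{Gb}, \eqref{b1} and \eqref{b2}, their derivatives $w^\flat$ and $w^\sharp$ satisfy
\begin{equation}\label{wb}
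\begin{gathered}
\sup|w^\flat|_0^2\le C\kappa(\varepsilon_0+\theta_0^{1/4}),\qquad\int|w^\flat|^2_{1/2}\le C,\\
\sup|w^\sharp|^2_{1/16}+\kappa\int|w^\sharp|^2_{9/16}\le CK^2 .
\end{gathered}
\end{equation}
We interpolate, using $|w^\flat|_{1/8}\le C|w^\flat|_0^{3/4}|w^\flat|_{1/2}^{1/4}$ and $|w^\sharp|_{1/8}\le C|w^\sharp|_{1/16}^{7/8}|w^\sharp|_{9/16}^{1/8}$. This gives
\begin{align*}
\|w^\flat\|^2_{L^8H^{1/8}}&\le C\kappa^{3/4}(\varepsilon_0+\theta_0^{1/4})^{3/4},\\
\|w^\sharp\|^2_{L^8H^{1/8}}&\le T^{1/8}\|w^\sharp\|^2_{L^{16}H^{1/8}}\le CK^2\theta_0^{1/8}.
\end{align*}
Insert these bounds into \eqref{vel}. Since $T^{1/16}\le(\theta_0\kappa)^{1/16}$ and $\kappa\ge\kappa_*$, the trace theorem yields
\[
\kappa^{-3/4}\|v\|_{L^4H^{3/4}(\Gamma)}\le C\kappa^{-3/4}\|\uu\|_{L^4H^{5/4}}\le C_2\varepsilon_0^{3/4}+C_2(1+K^2)\theta_0^{1/16}.
\]
Choose $\varepsilon_0$, and then $\theta_0$, so that each term on the right is at most $\frac14$. By maximality, $T'=T$. The last display and \eqref{wb} are the required bounds.
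\end{proof}

\section{Construction of solutions}\label{sec4}

\subsection{The approximate problem}

\begin{proposition}\label{P-app}
Let $d=2$ or $3$, and let $(\uu_0,\phi_0)\in H\times H^1$. For every $m\ge2$ there is an approximate solution, and it satisfies \eqref{EI} with equality for all $0\le s\le t$.
\end{proposition}

\begin{proof}[\bf Proof]
In this proof constants may depend on $m$ and $\kappa$.

{\bf Step 1. Galerkin scheme.} Let $X=\{\eta\in H^1:\langle\eta\rangle=0\}$, with the inner product $(\nabla\cdot,\nabla\cdot)$. Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero. We use the gradient flow metric
\[
(\eta,\tilde\eta)_*=(\nabla\mathcal N\eta,\nabla\mathcal N\tilde\eta)+\kappa^{-1}\int_\Gamma\eta\tilde\eta .
\]
The space $X$ embeds compactly into its completion $X_*$ for this metric. Hence it has an orthogonal basis $e_j$ with $(\nabla e_j,\nabla\eta)=\lambda_j(e_j,\eta)_*$ for all $\eta\in X$. This means that $-\Delta e_j-\lambda_j\mathcal Ne_j$ is constant and $\kappa\partial_\nn e_j=\lambda_je_j$ on $\Gamma$. In particular $e_j$ is smooth.

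We seek $\phi=\langle\phi_0\rangle+\sum_{j\le n}c_j(t)e_j$ and $\uu(t)\in V_m$, with projected initial data. We require
\begin{equation}\label{Gal}
(\phi_t+\uu\cdot\nabla\phi,\eta)_*+(\nabla\phi,\nabla\eta)+(f_m(\phi),\eta)+\int_\Gamma\gamma'(\psi)\eta=0
\end{equation}
for $\eta=e_1,\dots,e_n$. We also require \eqref{W1} for $\zz\in V_m$, with right side \eqref{force}. This is a system of ordinary differential equations.

{\bf Step 2. Bounds.} Let $\mathcal B\phi=\sum\lambda_jc_je_j$. Then
\[
\|\mathcal B\phi\|_*^2=\|\nabla\Delta\phi\|^2+\kappa|\partial_\nn\phi|_0^2 .
\]
Take $\eta=\mathcal B\phi$ and $\zz=\uu$. The term
\[
(\uu\cdot\nabla\phi,\mathcal B\phi)_*=(\nabla(\uu\cdot\nabla\phi),\nabla\phi)
\]
cancels the first term of \eqref{force}. The second term of \eqref{force} equals $-\int_\Gamma\gamma(\psi)\,{\rm div}_\bt\uu$, which is at most $C\|\uu\|$. Since $f_m$ is Lipschitz, the last two terms of \eqref{Gal} are bounded by $C(1+\|\nabla\phi\|)\|\eta\|_*$. Consequently,
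\[
\ddt\big(\|\uu\|^2+\|\nabla\phi\|^2\big)+\|\mathcal B\phi\|_*^2\le C\big(1+\|\uu\|^2+\|\nabla\phi\|^2\big).
\]
So the solution is global. Recall that $\int_\Omega\Delta\phi=\int_\Gamma\partial_\nn\phi$. On bounded time intervals, and uniformly in $n$, we therefore have bounds for $\phi$ in $L^\infty H^1$, for $\Delta\phi$ in $L^2H^1$, and for $\partial_\nn\phi$ in $L^2L^2(\Gamma)$. By \eqref{ell}, $\phi$ is bounded in $L^2H^{3/2}$ and $\psi$ in $L^2H^1(\Gamma)$. The equations then bound $\phi_t$ in $L^2X_*$ and $\uu_t$ in $L^2V_m$.

{\bf Step 3. The limit $n\to\infty$.} By the Aubin-Lions lemma, along a subsequence $\phi$ converges in $L^2H^1$ and $\uu$ converges locally uniformly in time. The limit satisfies the momentum equation, and it satisfies \eqref{Gal} for all $\eta\in X$. The latter reads
\[
\big(\mathcal N(\phi_t+\uu\cdot\nabla\phi)+\mu,\eta\big)+\int_\Gamma\big(\kappa^{-1}(\psi_t+\uu\cdot\nabla_\bt\psi)+\LL\big)\eta=0 .
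\]
Taking first $\eta\in X\cap H_0^1$, and then general $\eta\in X$, we obtain \eqref{W2}.

Since $\phi_t,\mathcal B\phi\in L^2X_*$, the Lions-Magenes lemma shows that $\phi\in C([0,\infty);H^1)$ and $\ddt\|\nabla\phi\|^2=2(\phi_t,\mathcal B\phi)_*$. Also $f_m(\phi)\in L^2H^1$. Thus we may test the two equations in \eqref{W2} by $\mu$ and $\LL$, and \eqref{W1} by $\uu$. The sum is the energy equality.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[\bf Proof of Theorem \ref{T-weak}]
The approximate solutions $(\uu_m,\phi_m)$ satisfy the bounds of Lemma \ref{L-energy}. By \eqref{W2}, $\partial_t\phi_m$ is bounded in $L^2(H^1)'$. By \eqref{force}, $\ddt(\uu_m,\zz)$ is bounded in $L^2$ for each fixed $\zz\in\bigcup V_m$. Hence there is a subsequence such that, on bounded time intervals and for every $r<1$,
\[
\phi_m\to\phi\ \text{ in }L^2H^1\cap C H^r,\qquad\uu_m\to\uu\ \text{ in }L^2H^r .
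\]
Moreover, $(\uu_m,\phi_m)(t)$ converges weakly in $H\times H^1$ for every $t$, and the limit is weakly continuous. The functions $\mu_m$, $\LL_m$ and $\nabla_\bt\psi_m$ converge weakly in the spaces of Lemma \ref{L-energy}, and $f_m(\phi_m)\rightharpoonup f(\phi)$ in $L^2L^2$.

The traces of $\uu_m$ and $\phi_m$ converge strongly in $L^2L^2(\Gamma)$. So we can pass to the limit in \eqref{W2}, in Green's formula, and in \eqref{force}. This gives the momentum equation, in the form \eqref{force}, for $\zz\in\bigcup V_m$. It extends to all smooth $\zz\in V$ by density. For $d=3$ we use density in $C^1$. For $d=2$ density in $V$ suffices, because $\nabla\phi\in L^2L^4$. By Lemma \ref{L-K}, the limit satisfies \eqref{W1}.

For $s=0$ and, along a further subsequence, for almost every $s$, we have $(\uu_m,\phi_m)(s)\to(\uu,\phi)(s)$ strongly in $H\times H^1$. Thus the energies converge at time $s$. Now \eqref{EI} follows from weak lower semicontinuity.
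\end{proof}

Combining this proof with Proposition \ref{P-apriori}, we obtain the following.

\begin{proposition}\label{P-exist}
Let $d=2$, and assume \eqref{R} and \eqref{data}. Then there is a weak solution which is strong on $[0,\min\{1,\theta_0\kappa\}]$.
\end{proposition}

Any data in $V\times H^{3/2}$ satisfy \eqref{data} for some $K$. Indeed $\psi_0\in H^1(\Gamma)$, and we can take for $\psi_0^\sharp$ a sufficiently long partial sum of its Fourier series.

\section{Proof of Theorem \ref{T-loc}: uniqueness and regularity}\label{sec5}

In this section $d=2$, and constants may depend on $\kappa$, on $T$ and on the solutions considered.

Let a solution be strong on $[0,T]$. For $s\in(0,T)$ there is $s'\in(0,s)$ with $|w(s')|^2_{1/2}\le C/s$. Applying \eqref{b1} from the time $s'$, we get
\begin{equation}\label{smooth}
\sup_{[s,T]}|w|_{1/16}\le Cs^{-1/2},\qquad w\in L^2(s,T;H^{9/16}(\Gamma)).
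\end{equation}

\subsection{Weak-strong uniqueness}
Let $(\uu_1,\phi_1)$ be a weak solution. Let $(\uu_2,\phi_2)$ be a solution with the same mean which is strong on $[0,T]$. Put $M_i=-\Delta\phi_i$ and $N_i=\partial_\nn\phi_i$. In this subsection a symbol without index denotes a difference, as in $\uu=\uu_1-\uu_2$. Let
\[
y=\tfrac12\big(\|\uu\|^2+\|\nabla\phi\|^2\big),\qquad\QQ=a(\uu,\uu)+\|\nabla M\|^2+\kappa|N|_0^2 .
\]
We have $\int_\Omega M=-\int_\Gamma N$, $\langle\phi\rangle=0$ and $\|\nabla\phi\|^2=(M,\phi)+\int_\Gamma N\psi$. Together with \eqref{ell}, these give
\begin{equation}\label{Q}
\|\uu\|^2_{H^1}+\|M\|^2_{H^1}+\|\phi\|^2_{H^{3/2}}+|w|_0^2\le C\QQ,\qquad\|\phi\|^2_{H^1}+|w|^2_{-1/2}\le Cy .
\end{equation}

\begin{lemma}\label{L-stab}
In the sense of distributions on $(0,T)$,
\begin{equation}\label{stab}
y'+\tfrac12\QQ\le C\Big(g+|w_2|^2_{1/2}\log\big(2+|w_2|_{1/16}\big)\Big)y ,
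\end{equation}
where
\[
g=1+\|\uu_2\|^4_{H^{5/4}}+\|M_2\|^2_{H^1}+|G_2|_1^2+\|\phi_1\|^2_{H^{3/2}}+\|\phi_2\|^2_{H^{3/2}}\in L^1(0,T).
\]
\end{lemma}

\begin{proof}[\bf Proof]
{\bf Step 1. Time derivatives.} We work on $[s,T]$ with $s>0$. Let $W=V\cap H^{5/4}$. Smooth fields are dense in $W$, because the Leray projection is bounded on $H^{5/4}$. From $H^{1/4}\subset L^{8/3}$ and $H^{3/8}\subset L^{16/5}$ we get
\begin{equation}\label{stress}
\Big|\int_\Omega\nabla\chi\otimes\nabla\chi:\nabla\zz\Big|\le C\|\zz\|_{H^{5/4}}\|\chi\|_{H^1}^{1/2}\|\chi\|_{H^{3/2}}^{3/2}.
\end{equation}
Hence \eqref{K} extends to $\zz\in W$, and \eqref{force} gives $\partial_t\uu_1\in L^{4/3}W'$. We have $P\psi_2\in L^\infty H^{3/2}$ and $\zeta_2\in L^4H^2$. Thus $\nabla\phi_2\in L^4L^4$, and $\partial_t\uu_2\in L^2V'$.

Next, $\partial_t\phi_i\in L^2(H^1)'$ and $M_i\in L^2H^1$. Also $\partial_t\psi_2,N_1\in L^2L^2(\Gamma)$. Finally, write
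\begin{equation}\label{N2}
N_2=|\pt|\psi_2+\big(G_2-\gamma'(\psi_2)\big)\in L^\infty H^{1/16}(\Gamma)+L^2H^1(\Gamma).
\end{equation}
By Lemma \ref{L-prod} and duality,
\[
|v_1w_1|_{-1/16}\le C|v_1|_{1/2}|w_1|_0,\qquad|v_1w_1|_{-1}\le C|v_1|_{1/2}|w_1|_{-1/2}.
\]
So $\partial_t\psi_1=-v_1w_1-\kappa\LL_1$ belongs to $L^1H^{-1/16}(\Gamma)\cap L^2H^{-1}(\Gamma)$, and it can be paired with \eqref{N2}.

These dualities justify the following product rules, by mollification in time and Green's formula:
\begin{equation}\label{cross}
\begin{aligned}
\ddt(\uu_1,\uu_2)&=\langle\partial_t\uu_1,\uu_2\rangle+\langle\partial_t\uu_2,\uu_1\rangle,\\
\ddt(\nabla\phi_1,\nabla\phi_2)&=\langle\partial_t\phi_1,M_2\rangle+\langle\partial_t\psi_1,N_2\rangle+\langle\partial_t\phi_2,M_1\rangle+\langle\partial_t\psi_2,N_1\rangle .
\end{aligned}
\end{equation}
They also hold when both indices are equal to $2$.

{\bf Step 2. The relative energy.} Put
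\[
J_{ij}=-a(\uu_i,\uu_j)-(\nabla\mu_i,\nabla M_j)-\kappa\int_\Gamma\LL_iN_j+\int_\Gamma\gamma'(\psi_i)w_iv_j .
\]
Since $f(\phi_1)\in L^2H^1$ and $F$ is convex up to a quadratic term, the chain rule gives
\[
\ddt\int_\Omega F(\phi_1)=-(\nabla\mu_1,\nabla f(\phi_1)).
\]
Since $\partial_t\psi_1\in L^1L^1(\Gamma)$, we also have $\ddt\int_\Gamma\gamma(\psi_1)=-\int_\Gamma\gamma'(\psi_1)(v_1w_1+\kappa\LL_1)$. Subtracting these identities from \eqref{EI}, we find
\[
\frac12\ddt\big(\|\uu_1\|^2+\|\nabla\phi_1\|^2\big)\le J_{11}.
\]
For the second solution, Step 1 gives the same relation with equality and with $J_{22}$. Inserting the equations into \eqref{cross}, we get
\begin{align*}
\ddt\big[(\uu_1,\uu_2)+(\nabla\phi_1,\nabla\phi_2)\big]={}&J_{12}+J_{21}-(\uu_1\cdot\nabla\uu_1,\uu_2)-(\uu_2\cdot\nabla\uu_2,\uu_1)\\
&+b(\phi_1,\phi_1;\uu_2)+b(\phi_2,\phi_2;\uu_1)\\
&-b(\phi_2,\phi_1;\uu_1)-b(\phi_1,\phi_2;\uu_2).
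\end{align*}
The four terms containing $b$ add up to $b(\phi,\phi;\uu_2)-b(\phi_2,\phi;\uu)$. Therefore $y'+\QQ\le I_1+\dots+I_7$, where
\begin{gather*}
I_1=-(\uu\cdot\nabla\uu_2,\uu),\qquad I_2=-\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\uu_2,\qquad I_3=(M_2\uu,\nabla\phi),\\
I_4=-\big(\nabla(f(\phi_1)-f(\phi_2)),\nabla M\big),\qquad I_5=-\kappa\int_\Gamma\big(\gamma'(\psi_1)-\gamma'(\psi_2)\big)N,\\
I_6=\int_\Gamma\big(\gamma'(\psi_1)w_1-\gamma'(\psi_2)w_2\big)v,\qquad I_7=\int_\Gamma N_2\,vw .
\end{gather*}

{\bf Step 3. The terms $I_1,\dots,I_6$.} By \eqref{Q}, \eqref{stress} and Ladyzhenskaya's inequality,
\[
|I_1|+|I_3|+|I_5|\le C\big(1+\|\nabla\uu_2\|+\|M_2\|_{H^1}\big)y^{1/2}\QQ^{1/2},\qquad|I_2|\le C\|\uu_2\|_{H^{5/4}}y^{1/4}\QQ^{3/4}.
\]
Write $f(\phi_1)-f(\phi_2)=q\phi$ with $q=\phi_1^2+\phi_1\phi_2+\phi_2^2-1$. We have $\|\phi_i\|^2_{L^\infty}\le C\|\phi_i\|_{H^1}\|\phi_i\|_{H^{3/2}}$, and hence
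\[
|I_4|\le C\big(\|q\|_{L^\infty}+\|\nabla q\|_{L^{8/3}}\big)y^{1/2}\QQ^{1/2}\le Cg^{1/2}y^{1/2}\QQ^{1/2}.
\]
Using $|v|_0^2\le C\|\uu\|\,\|\uu\|_{H^1}$, we obtain
\[
|I_6|\le C|v|_0|w|_0+C\|v\|_{L^4(\Gamma)}\|\psi\|_{L^4(\Gamma)}|w_2|_0\le Cy^{1/4}\QQ^{3/4}+Cg^{1/2}y^{1/2}\QQ^{1/2}.
\]
By Young's inequality, these six terms add up to at most $\frac14\QQ+Cgy$.

{\bf Step 4. The critical term $I_7$.} The second summand in \eqref{N2} contributes at most
\[
C|G_2-\gamma'(\psi_2)|_1|v|_{1/2}|w|_{-1/2}\le Cg^{1/2}\QQ^{1/2}y^{1/2}.
\]
Split the first summand as $|\pt|\psi_2=\ell+\ell'$, where $\ell$ contains the frequencies $|k|\le n$, $n\ge2$. By Lemma \ref{L-prod},
\[
\Big|\int_\Gamma\ell'vw\Big|\le C|\ell'|_{1/32}|v|_{1/2}|w|_0\le Cn^{-1/32}|w_2|_{1/16}\QQ .
\]
In the product $\ell v$, the smaller of the two frequencies is always at most $n$. Moreover, $\sum_{|k|\le n}|\hat\chi(k)|\le C(\log n)^{1/2}|\chi|_{1/2}$ for any $\chi$. Young's convolution inequality thus gives $|\ell v|_{1/2}\le C(\log n)^{1/2}|\ell|_{1/2}|v|_{1/2}$, and so
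\[
\Big|\int_\Gamma\ell vw\Big|\le C(\log n)^{1/2}|w_2|_{1/2}\QQ^{1/2}y^{1/2}.
\]
At each time we choose $n=C_3(2+|w_2|_{1/16})^{32}$, with $C_3$ large. This proves \eqref{stab}.
\end{proof}

\begin{proposition}\label{P-uniq}
Let two weak solutions have the same data in $V\times H^{3/2}$. If one of them is strong on $[0,T]$, then they coincide on $[0,T]$.
\end{proposition}

\begin{proof}[\bf Proof]
Each $\phi_i$ is bounded in $H^1$ and H\"older continuous in $(H^1)'$. Hence it is H\"older continuous in $H^{3/4}$. Similarly, $\uu_i$ is bounded in $H$ and H\"older continuous in $V^{-5/4}$, hence in $V^{-1}$.

The potential part of $\EE$ is Lipschitz with respect to the $H^{3/4}$ norm on bounded subsets of $H^1$. Also $|(\nabla\chi,\nabla\phi_0)|\le C\|\chi\|_{H^{3/4}}\|\phi_0\|_{H^{5/4}}$. Expanding the squares and using $\EE(s)\le\EE(0)$, we get, for some $\alpha>0$,
\begin{equation}\label{rate}
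\|\uu_i(s)-\uu_0\|^2+\|\nabla(\phi_i(s)-\phi_0)\|^2\le C\|\uu_i(s)-\uu_0\|_{V^{-1}}+C\|\phi_i(s)-\phi_0\|_{H^{3/4}}\le Cs^\alpha .
\end{equation}
In particular, $y(s)\le Cs^\alpha$.

By \eqref{smooth}, the logarithm in \eqref{stab} is at most $C+\log(1/s)$ on $[s,T]$ for $s\le1$. Gronwall's inequality gives, for almost all $s<t$ with $s\le1$,
\[
y(t)\le Cs^\alpha\exp\Big(C_4\log(1/s)\int_0^t|w_2|^2_{1/2}\Big).
\]
If $t$ is so small that $C_4\int_0^t|w_2|_{1/2}^2<\alpha$, the right side tends to zero as $s\to0$. So $y$ vanishes near $t=0$. The coefficient in \eqref{stab} is integrable away from $t=0$. Therefore $y$ vanishes on $[0,T]$.
\end{proof}

\subsection{Regularity}

\begin{proposition}\label{P-reg}
A solution which is strong on $[0,T]$ is regular on $[s,T]$ for every $s>0$. Under the additional assumptions of Theorem \ref{T-loc}{\rm(ii)}, it is regular on $[0,T]$.
\end{proposition}

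\begin{proof}[\bf Proof]
{\bf Step 1. Time derivatives for $t>0$.} Apply Lemma \ref{L-stab} to the solution and its translate by $h>0$ in time. Denote the corresponding quantities by $y_h$ and $\QQ_h$. By \eqref{smooth}, on $(s,T-h)$ we have
\[
y_h'+\tfrac12\QQ_h\le g_hy_h,\qquad\|g_h\|_{L^1}\le C(s).
\]
Let
\[
Z_h(t)=\|\uu(t+h)-\uu(t)\|^2_{V'}+\|\phi(t+h)-\phi(t)\|^2_{(H^1)'}.
\]
Since $\uu_t\in L^2V'$ and $\phi_t\in L^2(H^1)'$, we have $\int Z_h\le Ch^2$. The inequalities $\|\zz\|^2\le C\|\zz\|_{H^1}\|\zz\|_{V'}$ and $\|\chi\|_{H^1}\le C\|\chi\|_{H^{3/2}}^{4/5}\|\chi\|_{(H^1)'}^{1/5}$, together with \eqref{Q}, give
\[
y_h\le\epsilon\QQ_h+C\epsilon^{-4}Z_h\qquad(0<\epsilon\le1).
\]
Take for $\epsilon$ a small multiple of $t-s$. Then
\[
\ddt\big((t-s)^5y_h\big)+\tfrac14(t-s)^5\QQ_h\le g_h(t-s)^5y_h+CZ_h .
\]
Hence $\sup y_h+\int\QQ_h\le Ch^2$ on $(2s,T-h)$. We divide by $h^2$ and let $h\to0$. On every interval $[s,T]$ with $s>0$, this gives
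\begin{equation}\label{tder}
\uu_t\in L^\infty L^2\cap L^2H^1,\qquad\phi_t\in L^\infty H^1,\qquad\Delta\phi_t\in L^2H^1 .
\end{equation}

{\bf Step 2. Time derivatives up to $t=0$.} Suppose that the additional assumptions hold. Put
\[
{\bf r}=\uu_0\cdot\nabla\uu_0-{\rm div}\,\mathbb S(\uu_0)-\mu_0\nabla\phi_0\in L^2,\qquad\varrho=\uu_0\cdot\nabla\phi_0-\Delta\mu_0\in H^1 .
\]
By the compatibility conditions, the constant pair $(\uu_0,\phi_0)$ satisfies \eqref{W1} and \eqref{W2} with the extra sources ${\bf r}$, $\varrho$ and $\varrho|_\Gamma$. Use it as the second solution in the proof of Lemma \ref{L-stab}. The only new terms are $-({\bf r},\uu)-(\nabla\varrho,\nabla\phi)\le Cy^{1/2}$. Since $y(0+)=0$ by \eqref{rate}, we get $y(h)\le Ch^2$. In other words, $y_h(0)\le Ch^2$.

The function $y_h$ is continuous at $t=0$, by \eqref{rate} and Step 1. Also, \eqref{b1} now bounds $|w|_{1/16}$ on all of $[0,T]$. So \eqref{stab} gives $\sup y_h+\int\QQ_h\le Ch^2$ on $(0,T-h)$, and \eqref{tder} holds on $[0,T]$.

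{\bf Step 3. Spatial derivatives.} We work on an interval where \eqref{tder} holds and where $w\in L^\infty H^{1/16}\cap L^2H^{9/16}$. Each time we apply Lemma \ref{L-bdry}, we start it at a slightly later time at which $w$ lies in the required space. In the situation of Step 2 we have $w_0\in H^{3/2}(\Gamma)$, so no such shift is needed.

By \eqref{tder}, $\uu$ and $\Delta\phi$ belong to $L^\infty H^1$. Hence $\phi\in L^\infty H^{3/2}$, $f(\phi)\in L^\infty H^{3/2}$, and $\Delta\mu=\phi_t+\uu\cdot\nabla\phi\in L^\infty L^2$. It follows that $\mu\in L^\infty H^2$ and $\zeta\in L^\infty H^{7/2}$. Since $\psi$ is bounded, \eqref{G} and the composition estimate in Sobolev spaces give
\begin{equation}\label{G2}
|G|_r\le C(1+|\psi|_r),\qquad0<r\le2 .
\end{equation}

Suppose that $w\in L^\infty H^\sigma$, where $\frac1{16}\le\sigma\le1-\frac1{32}$, and put $\sigma'=\sigma+\frac1{32}$. By Lemma \ref{L-prod}, $\LL w\in L^\infty H^{\sigma'-1/2}(\Gamma)$. The force $\hh=\mu\nabla\phi-\uu_t-\uu\cdot\nabla\uu$ belongs to $L^\infty L^p$ for all $p<2$. It belongs to $L^\infty L^2$ as soon as $\uu\in L^\infty H^r$ for some $r>1$. Lemma \ref{L-St}(i) therefore gives $\uu\in L^\infty H^{\sigma'+1}$, and so $v\in L^\infty H^{\sigma'+1/2}(\Gamma)$. By \eqref{G2} and Lemma \ref{L-bdry}, $w\in L^\infty H^{\sigma'}\cap L^2H^{\sigma'+1/2}$. After finitely many steps,
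\[
\uu\in L^\infty H^2,\qquad w\in L^\infty H^1(\Gamma)\cap L^2H^{3/2}(\Gamma).
\]

Now $\LL w\in L^2H^{3/2}(\Gamma)$ and $\hh\in L^2H^1$, so $\uu\in L^2H^3$. Lemma \ref{L-bdry} with $\sigma=\frac32$ gives $\psi\in L^\infty H^{5/2}(\Gamma)\cap L^2H^3(\Gamma)$, and thus $\phi\in L^\infty H^3$. Next, $\psi_t=-vw-\kappa\LL\in L^2H^2(\Gamma)$ and $\zeta_t\in L^2H^3$, so $\phi_t\in L^2H^2$. Consequently $\Delta\mu\in L^\infty H^1\cap L^2H^2$, which gives $\mu\in L^\infty H^3\cap L^2H^4$ and $\Delta\phi\in L^2H^2$. Finally, $\mu_t=-\Delta\phi_t+f'(\phi)\phi_t\in L^2H^1$. This is \eqref{reg}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-loc}]
Take any weak solution, and let $T^*$ be the supremum of the times $T$ such that it is strong on $[0,T]$. By Propositions \ref{P-exist} and \ref{P-uniq}, $T^*>0$ and (i) holds. Part (ii) is Proposition \ref{P-reg}.

To prove (iii), suppose that $T^*<\infty$ and $v\in L^4(0,T^*;H^{3/4}(\Gamma))$. By \eqref{b1}, $w\in L^\infty L^2\cap L^2H^{1/2}\subset L^8H^{1/8}$ on $(0,T^*)$. Apply Lemma \ref{L-vel} on $[s,T]$, with $s$ fixed and close to $T^*$, and let $T\uparrow T^*$. This shows that the solution is strong on $[0,T^*]$.

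By Proposition \ref{P-reg}, $(\uu,\phi)(T^*)\in V\times H^{3/2}$, and the energy equality holds on $[s,T^*]$ for $s>0$. By \eqref{rate} it holds on $[0,T^*]$. Subtracting it from \eqref{EI} with $s=0$, we see that \eqref{EI} is valid with $s=T^*$. So the solution, restarted at $T^*$, is a weak solution with data in $V\times H^{3/2}$. By (i) it is strong beyond $T^*$, which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T-glob} and \ref{T-part}: global results}\label{sec6}

We return to the convention of Section \ref{sec3} about constants. The following criterion is uniform in $\kappa$.

\begin{lemma}\label{L-eps}
Let $d=2$ and assume \eqref{R}. For each $B>0$ there is $\theta_1>0$, independent of $\kappa$, with the following property. Put
\[
T_1=\min\{1,\theta_1\kappa\},\qquad\delta=\min\{B,\varepsilon_0\kappa^2\}.
\]
If a weak solution satisfies $\int_{t-r}^t\DD<\delta r$ for some $0<r\le\min\{t,T_1\}$, then $t$ is a regular time.
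\end{lemma}

\begin{proof}[\bf Proof]
Choose $s\in(t-r,t)$ such that \eqref{EI} holds from $s$ and $\DD(s)<\delta$. At time $s$ we have $|\LL|_0^2\le\varepsilon_0\kappa$. As in the proof of Lemma \ref{L-energy}, we also have
\[
\|\uu\|_{H^1}+\|\mu\|_{H^1}+\|\zeta\|_{H^2}\le C(1+B^{1/2}).
\]
Thus $\phi(s)\in H^{3/2}$, and $|G|_{1/2}\le C(1+B^{1/2})$ by \eqref{Gr}.

Recall that $|\pt|\psi=\LL-G$. On each component of $\Gamma$, let $\psi^\flat$ solve $|\pt|\psi^\flat=\LL-\bar\LL$, where $\bar\LL$ is the mean of $\LL$ on that component. Put $\psi^\sharp=\psi(s)-\psi^\flat$. Then
\[
|\pt\psi^\flat|_0\le|\LL|_0,\qquad|\pt\psi^\sharp|_{1/16}\le C|G|_{1/2}.
\]
So \eqref{data} holds at time $s$ with $K=C(1+B^{1/2})$. Also \eqref{R} holds there, because $\EE(s)\le\EE(0)$. Put $\theta_1=\theta_0(K)$. By Propositions \ref{P-exist} and \ref{P-uniq}, the given solution is strong on $[s,s+T_1]$. Since $s<t<s+T_1$, Proposition \ref{P-reg} shows that $t$ is regular.
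\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-glob}]
In both cases we show that the solution is strong on some interval $[0,T_2]$ and that all times $t\ge T_2$ are regular. It is then strong on every bounded interval, so $T^*=\infty$.

(i) Take $\kappa_*=1$ and $B=4R$. Choose $\kappa_0\ge1$ so large that
\[
\varepsilon_0\kappa_0\ge1,\qquad\theta_0(R)\kappa_0\ge1,\qquad\theta_1\kappa_0\ge1,\qquad\varepsilon_0\kappa_0^2\ge B .
\]
Then \eqref{data} holds with $\psi_0^\sharp=0$ and $K=R$. By Propositions \ref{P-exist} and \ref{P-uniq}, the solution is strong on $[0,1]$. In Lemma \ref{L-eps} we have $T_1=1$ and $\delta=4R$, while $\int_0^\infty\DD\le R$. Hence every $t\ge1$ is regular.

(ii) Take $\kappa_*=\kappa$ and $B=1$. Condition \eqref{R} holds with $R$ depending on $K$, and \eqref{data} holds with $\psi_0^\flat=0$ and with $CK$ in place of $K$. Hence the solution is strong on $[0,T_2]$, where $T_2\in(0,T_1]$ depends only on $\Omega,\beta,\gamma,\kappa,K$. By \eqref{EI},
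\[
\int_0^\infty\DD\le\EE(0)-\EE_{\min}\le\eta_0 .
\]
Choose $\eta_0=\frac12\delta T_2$. Lemma \ref{L-eps} with $r=T_2$ shows that every $t\ge T_2$ is regular.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T-part}]
The set of regular times is open by definition. Since $\int_0^\infty\DD<\infty$, Lemma \ref{L-eps} with $B=1$ and $r=T_1$ shows that all large times are regular.

For almost every $s$, inequality \eqref{EI} holds from $s$ and $(\uu,\phi)(s)\in V\times H^{3/2}$. By Theorem \ref{T-loc}, each such $s$ is followed by an interval of regular times. If such an $s$ is itself singular, then it is the left endpoint of a connected component of the set of regular times. There are only countably many components. Therefore the set of singular times has measure zero.
\end{proof}

\end{document}
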